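\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Decoherence at all times in disordered open quantum systems}
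\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum particle on a subset of $\Z^d$ which is subject to a random potential and to local Lindblad dissipation. We prove exponential decay of coherences in the position basis, for all steady states and uniformly in time for initial states without long-range coherence, in two situations. In the first, the closed system is Anderson localized and the local dissipation is arbitrary. In the second, the disorder has any non-zero strength, in any dimension, and every site is a bounded number of hops away from a dissipative one. This removes the gap assumption, the restriction to large disorder and the time average from a theorem of Klausen and Warzel.
\end{abstract}

\maketitle

\section{Introduction}

Superpositions of distant positions are fragile in open quantum systems, but local dissipation alone does not rule them out. Suitably engineered jump operators even drive a particle into a state that is coherent across the whole sample \cite{Diehl}. Disorder is a natural obstruction, and its effect on steady states has been observed numerically \cite{Yus}. The particle itself need not stay localized: for certain translation-covariant dissipators it is known to diffuse \cite{FS}. The quantity that one can hope to control is therefore the off-diagonal part of the density matrix in the position basis.

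The closest earlier work is that of Klausen and Warzel \cite{KW}. They observed that the block of the density matrix which connects two distant regions evolves, up to boundary terms, under the non-hermitian Hamiltonians of these regions. They deduced exponential decay of coherences when these Hamiltonians have a uniform gap, as they do under dephasing at every site. (For many-body systems with such dephasing, see \cite{LX}.) For random potentials they proved exponential decay under three restrictions: the dissipative part has a gap that closes at most polynomially in the volume, the disorder is large compared with both hopping and dissipation, and the state is stationary or averaged over time. They suggested that the gap assumption might be replaced by a probabilistic estimate.

We remove all three restrictions. Our main result, Theorem~\ref{thm:main}, gives exponential decay of coherences, with the supremum over time inside the expectation, under either of two hypotheses. The first is that the \emph{closed} system is localized. Nothing beyond locality is then asked of the dissipation, which may be strong, sparse, confined to a boundary, or absent. The second is that the particle can reach a jump operator from every site in a bounded number of hops. This is weaker than the gap assumption of \cite{KW}, and under it \emph{any} non-zero disorder suffices, in every dimension. The conclusion thus extends to weak disorder in $d\ge3$, where absolutely continuous spectrum has been announced for the closed system \cite{OAI}.

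The proof has three parts. First, we show that localization of the non-hermitian evolution implies decoherence at all times. Coherence between distant sites can only build up over exponentially many quantum jumps, which must stay in phase with a random frequency. Using the Tur\'an--Nazarov inequality \cite{Naz}, we show that local jumps destroy phase information at all but a small set of frequencies. Second, we derive localization of the non-hermitian evolution from a local observability inequality. Here we combine an energy estimate of hole-filling type \cite{Wid} with percolation and a finite-volume criterion in the manner of \cite{ASFH}. Third, we verify observability under each hypothesis. For the second one this is a counting argument: a potential which admits a solution of the eigenvalue equation that is invisible to the jump operators must satisfy a polynomial relation. The argument is related to structural controllability \cite{Lin}, and to the fact that eigenvectors on a finite connected graph vanish nowhere for generic potentials \cite[Prop.~3.6]{JM}. Without a potential, observability can fail even from sets of high density \cite{WZ}.

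Section~\ref{sec:setup} contains the setup, the main result and examples. The criterion is proved in Section~\ref{sec:crit} and applied in Section~\ref{sec:appl}. We close with some remarks. Two appendices supply a spectral averaging bound and an estimate on modulations of finite-dimensional function spaces.

\section{Disordered local Lindbladians and their dynamics}\label{sec:setup}

Let $\Lambda\subset\Z^d$ be connected, finite or infinite, with graph distance $d(x,y)$ and balls $B_r(x)$. The only geometric fact we use is $|B_r(x)|\le(2r+1)^d$. For an operator $Y$ on $\ell^2(\Lambda)$ we write $Y(u,v)=\langle\delta_u,Y\delta_v\rangle$, and $1_W$ is the projection onto $\ell^2(W)$. States evolve under the Lindbladian
\[
\Li(\rho)=D\rho+\rho D^*+\sum_\alpha L_\alpha\rho L_\alpha^*,\qquad D=-iH-P,\qquad P=\frac12\sum_\alpha L_\alpha^*L_\alpha ,
\]
where $H=H_0+\lambda V$. We call $e^{tD}$ the non-hermitian evolution. The following is assumed throughout.

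\begin{assumption}[Locality and disorder]\label{as:main}
There are $R,I,N\in\mathbb N$ and $p<\infty$ such that:
\begin{enumerate}
\item $H_0=H_0^*$ is non-random, $|H_0(u,v)|\le N$, and $H_0(u,v)=0$ if $d(u,v)>R$.
\item The $L_\alpha=1_{Z_\alpha}L_\alpha1_{Z_\alpha}$ are non-random, with $\|L_\alpha\|\le N$, $Z_\alpha\neq\emptyset$ and $\diam Z_\alpha\le R$. Each site belongs to at most $I$ of the sets $Z_\alpha$.
\item $\lambda\in\R\setminus\{0\}$, and $V$ is multiplication by independent random variables $V(u)\in[-1,1]$ whose densities are bounded by $p$.
\end{enumerate}
\end{assumption}

Up to the values of the constants, this is the notion of locality in \cite{KW}. Our constants depend on $d,R,I,N,p,\lambda$ and on the constants in the hypothesis under discussion, but never on $\Lambda$. We fix a constant $\Theta\ge1$ such that $\|D\|\le\Theta$ for all $V$.

The operator $\Li$ generates a positivity and trace preserving contraction semigroup on the trace class \cite[Prop.~2.2]{KW}. Its dual with respect to the pairing $\tr(Y\rho)$ is
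\[
\Li^*(Y)=D^*Y+YD+\J(Y),\qquad \J(Y)=\sum_\alpha L_\alpha^*YL_\alpha,\qquad\|\J\|\le2\Theta ,
\]
and $e^{t\Li^*}$ is a contraction in operator norm. The Abel average is $\Ab_\varepsilon=\varepsilon(\varepsilon-\Li)^{-1}$. A steady state is a state $\rho_\infty$ with $\Li(\rho_\infty)=0$.

\subsection{Main result}

\begin{definition}
The Hamiltonian $H$ is \emph{localized} if there are $s\in(0,1)$ and $C_s,\mu_s\in(0,\infty)$ such that for all $u,v\in\Lambda$ and $z\in\C\setminus\R$:
\begin{equation}\label{eq:loc}
\E\big[|(H-z)^{-1}(u,v)|^s\big]\le C_s\,e^{-\mu_sd(u,v)} .
\end{equation}
The dissipation is \emph{accessible} if there are $M\in\mathbb N_0$ and $c_0>0$ such that every $u\in\Lambda$ starts a path $u=u_0,\dots,u_j$ with $0\le j\le M$ and
\[
|H_0(u_{i+1},u_i)|\ge c_0\quad(0\le i<j),\qquad \|L_\alpha\delta_{u_j}\|\ge c_0\quad\text{for some }\alpha .
\]
\end{definition}

\begin{theorem}[Decoherence at all times]\label{thm:main}
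Suppose that $H$ is localized or that the dissipation is accessible. Then there are $C,\mu\in(0,\infty)$ such that the following holds for all $x,y\in\Lambda$, with $L=d(x,y)$.
\begin{enumerate}
\item For every non-random initial state $\rho$,
\begin{equation}\label{eq:main1}
\E\Big[\sup_{t\ge0}\big|e^{t\Li}(\rho)(x,y)\big|\Big]\le Ce^{-\mu L}+\sum_{d(u,v)>L/10}|\rho(u,v)| .
\end{equation}
\item For every $\varepsilon>0$, with the supremum taken over all states,
\begin{equation}\label{eq:main2}
\E\Big[\sup_\rho\big|\Ab_\varepsilon(\rho)(x,y)\big|\Big]\le Ce^{-\mu L}+C\varepsilon L^{2d+1}.
\end{equation}
In particular, a single random variable of mean at most $Ce^{-\mu L}$ bounds $|\rho_\infty(x,y)|$ for all steady states $\rho_\infty$.
\end{enumerate}
\end{theorem}

The last term in \eqref{eq:main1} vanishes if $\rho$ is diagonal. Some such term is needed, since a closed system preserves a superposition of two distant eigenstates. Jump operators which are random but independent of $V$ are covered by conditioning.

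\subsection{Examples: localized systems, coherence creation, and sparse dephasing}

\begin{example}
The bound \eqref{eq:loc} holds for $|\lambda|$ above a threshold which depends only on $d,R,N$ and $p$, through $H_0$ and $V$ \cite{AM,AW}. It also holds for the Anderson model on $\Z$ with identically distributed potential at every $\lambda\ne0$; see \cite{HSS} and \cite[Ch.~12]{AW}. In these cases Theorem~\ref{thm:main} applies to every local dissipation, however strong.
\end{example}

\begin{example}\label{ex:coh}
The coherence-creating operators $L_{\{v,w\}}=\kb{\delta_v+\delta_w}{\delta_v-\delta_w}$ of \cite{Diehl}, indexed by the edges of $\Lambda$, are accessible with $M=0$. Decay of Abel averages was shown in \cite{KW} for large $|\lambda|$. Theorem~\ref{thm:main} gives decay at all times, for every $\lambda\neq0$, every $d$ and every $H_0$. The same holds for any non-zero translation-invariant family of jump operators on $\Z^d$.

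More generally, the slow gap closing of \cite[Assumption~3.3]{KW} implies accessibility with $M=0$. To see this, test that assumption on $\delta_v$, where $v$ is the center of a ball whose radius is fixed and large compared with $R$.
\end{example}

\begin{example}
Let $H_0$ be the adjacency operator of $\Lambda$, and let $L_v=\kb{\delta_v}{\delta_v}$ for $v$ in a set that meets every ball of radius $M$. Then $P$ vanishes at all other sites and in general has no gap at any scale, but the dissipation is accessible.
\end{example}

\subsection{Comments on the hypotheses}

\emph{Disorder is needed.} Take $\lambda=0$ in Example~\ref{ex:coh}, with $\Lambda$ a cube and $H_0$ its graph Laplacian. The constant vector defines a steady state with $\rho_\infty(x,y)=|\Lambda|^{-1}$, which is not exponentially small in $\diam\Lambda$.

\emph{The law of $V$ cannot have atoms.} Let $\Lambda=\Z^2\setminus(2\Z+1)^2$, let $H_0$ be its adjacency operator, and put dephasing on $2\Z^2$. This dissipation is accessible. If $V$ is constant on the four neighbors of a removed site, the vector with alternating signs on these neighbors is an eigenvector of $H$, and all $L_v$ annihilate it. If the $V(u)$ have a common law with an atom, two distant such vectors exist and share their eigenvalue with a probability that does not depend on the distance. Their superposition is a steady state with $|\rho_\infty(x,y)|=1/8$.

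\emph{Without accessibility, localization is needed.} If $\Lambda$ is finite and there are no jump operators, each vector $\varphi_j$ of an eigenbasis of $H$ defines a steady state. The conclusion of Theorem~\ref{thm:main} then implies $\E\sum_j|\varphi_j(x)\varphi_j(y)|\le C|\Lambda|e^{-\mu d(x,y)}$, which is Anderson localization.

\section{A criterion for the decay of coherence at all times}\label{sec:crit}

Like the criterion of \cite{KW}, ours involves only the non-hermitian evolution. It requires no gap.

\begin{theorem}\label{thm:crit}
Suppose there are $a\ge0$ and $C,\nu\in(0,\infty)$ such that for all $u,v\in\Lambda$ and $t\ge0$:
\begin{equation}\label{eq:dyn}
\E\big[|e^{tD}(u,v)|\big]\le C(1+t)^ae^{-\nu d(u,v)} .
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

The proof occupies this section. Matrix elements of states are bounded by one, so we may assume that $L=d(x,y)$ is large. We write $A\lesssim B$ for $A\le CL^CB$, and set
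\[
r=\lfloor L/10\rfloor,\qquad m=\Big\lceil\exp\frac{\nu L}{20(a+3)(d+7)}\Big\rceil,\qquad\gamma=m^{-d-5},\qquad\eta=m^{-d-7}.
\]
With this choice $e^{-\nu r/2}\le C\eta^{a+3}$.

\subsection{Finite-volume approximation and Abel averages}

For $W\subset\Lambda$ let $D_W=1_WD1_W$. Put $\Lambda_x=B_r(x)$ and $\Lambda_y=B_r(y)$, so that $d(\Lambda_x,\Lambda_y)\ge8r$. Let $\mathcal M$ be the space of operators $Y=1_{\Lambda_y}Y1_{\Lambda_x}$ with the Hilbert--Schmidt norm, and $n=\dim\mathcal M\le CL^{2d}$. As in \cite{KW}, we compare $\Li^*$ with the dissipative operator
\[
\K:\mathcal M\to\mathcal M,\qquad\K(Y)=D_{\Lambda_y}^*Y+YD_{\Lambda_x}.
\]
The observable of interest is $O=\kb{\delta_y}{\delta_x}\in\mathcal M$, for which $\tr(O\rho)=\rho(x,y)$.

\begin{lemma}\label{lem:approx}
If $W\supset B_r(u)$, then for all $T\ge0$:
\begin{equation}\label{eq:approx}
\E\sup_{s\le T}\big\|(e^{sD}-e^{sD_W})\delta_u\big\|\le C\eta^2(1+\eta T)^{a+1},
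\end{equation}
and likewise for the adjoints. Moreover, $\xi(T)=\sup_{s\le T}\|e^{s\Li^*}(O)-e^{s\K}(O)\|$ satisfies
\begin{equation}\label{eq:xi}
\E\,\xi(T)\le C\eta(1+\eta T)^{a+2}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $D-D_W$ vanishes on $\ell^2(B_{r-R}(u))$, and $e^{sD_W}$ is a contraction. By Duhamel's formula, the supremum in \eqref{eq:approx} is at most
\[
2\Theta\int_0^T\sum_{v:\,d(v,u)>r-R}|e^{sD}(v,u)|\,ds .
\]
By \eqref{eq:dyn} its mean is at most $C(1+T)^{a+1}e^{-\nu r/2}$, which gives \eqref{eq:approx}. The adjoints are treated in the same way.

Let $O_s=e^{sD^*}Oe^{sD}=\kb{e^{sD^*}\delta_y}{e^{sD^*}\delta_x}$. Then $\sup_{s\le T}\|O_s-e^{s\K}(O)\|$ also obeys the bound \eqref{eq:approx}. By locality, $\J$ vanishes on $\mathcal M$. Hence Duhamel's formula reads
\[
e^{s\Li^*}(O)-O_s=\int_0^se^{(s-s')\Li^*}\J\big(O_{s'}-e^{s'\K}(O)\big)\,ds' ,
\]
and \eqref{eq:xi} follows.
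\end{proof}

The potential in $\Lambda_x$ enters $\K$ as $-i\lambda\sum_{u\in\Lambda_x}V(u)Q_u$. Here the maps $Q_u(Y)=Y\kb{\delta_u}{\delta_u}$ are mutually orthogonal projections on $\mathcal M$ which sum to the identity. The same holds for $\Lambda_y$, with the opposite sign. Thus Lemma~\ref{lem:wegner} applies to $\K$ when we average over the potential in either one of the two balls.

\begin{proof}[Proof of \eqref{eq:main2}]
We may assume $\varepsilon\le1$. For $\varepsilon\ge\eta$ we use
\[
\sup_\rho|\Ab_\varepsilon(\rho)(x,y)|\le\varepsilon\|(\varepsilon-\K)^{-1}\|+\varepsilon\int_0^\infty e^{-\varepsilon s}\xi(s)\,ds .
\]
The last term has mean at most $C\eta$. The resolvent is bounded by $1/\varepsilon$, so Lemma~\ref{lem:wegner} gives $\E\|(\varepsilon-\K)^{-1}\|\le1+Cn\log(1/\varepsilon)\le CL^{2d+1}$. This proves \eqref{eq:main2} for $\varepsilon\ge\eta$.

For $\varepsilon<\eta$, the resolvent identity gives $\Ab_\varepsilon=\Ab_\eta\circ\big(\frac\varepsilon\eta+(1-\frac\varepsilon\eta)\Ab_\varepsilon\big)$. The map in brackets sends states to states, so the bound for $\eta$ applies. It also covers the steady states, since $\Ab_\eta(\rho_\infty)=\rho_\infty$.
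\end{proof}

\subsection{From times to frequencies}

We turn to \eqref{eq:main1}. Any state satisfies $\sum_{d(u,v)\le r}|\rho(u,v)|\le(2r+1)^d$. By linearity and contractivity it therefore suffices to take
\[
\rho=\kb{\delta_{x_0}}{\delta_{y_0}},\qquad d(x_0,y_0)\le r,
\]
and to show that $c(t)=\tr\big(O\,e^{t\Li}(\rho)\big)$ satisfies $\E\sup_t|c(t)|\lesssim m^{-\theta}$ for some $\theta>0$. For $\omega\in\R$ define
\[
X(\omega)=\eta(\eta+i\omega-\Li)^{-1}(\rho),\qquad w(\omega)=\eta\,\|(\eta+i\omega-\K)^{-1}\|^2 .
\]
Note that $\|X(\omega)\|_1\le1$. The next lemma bounds the supremum over all times by quantities that live on the time scale $1/\eta$.

\begin{lemma}\label{lem:freq}
We have $\displaystyle\sup_{t\ge0}|c(t)|\le\xi(1/\eta)+\int_\R w(\omega)\|X(\omega)\|_1\,d\omega$.
\end{lemma}

\begin{proof}
Since $\tr(Y\rho)=0$ for all $Y\in\mathcal M$, we have $|c(t)|\le\xi(1/\eta)$ for $t\le1/\eta$. Now fix $t\ge0$ and let
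\[
F(\tau)=\int_0^\tau s\,\tr\Big[e^{t\Li^*}\big(e^{s\K}(O)\big)\;e^{(\tau-s)\Li}(\rho)\Big]\,ds .
\]
If $e^{s\K}$ is replaced by $e^{s\Li^*}$, the trace becomes $c(t+\tau)$. Hence $|2\tau^{-2}F(\tau)-c(t+\tau)|\le\xi(\tau)$. The Laplace transform of $F$ at $z=\eta+i\omega$ is
\[
\tr\Big[e^{t\Li^*}\big((z-\K)^{-2}(O)\big)\,(z-\Li)^{-1}(\rho)\Big],
\]
and its modulus is at most $\eta^{-2}w(\omega)\|X(\omega)\|_1$. Fourier inversion at $\tau=1/\eta$ yields $2\tau^{-2}|F(\tau)|\le\frac e\pi\int w\|X\|_1\,d\omega$.
\end{proof}

Let $\omega_0=4\Theta$. The weight $w$ satisfies
\begin{equation}\label{eq:w}
\int_\R w\,d\omega\le\pi n,\qquad\int_{|\omega|>\omega_0}w\,d\omega\le C\eta,\qquad\E\int_Sw\,d\omega\le Cn\,\E|S| .
\end{equation}
In the last bound, $S\subset\R$ is any random set determined by the potential outside $\Lambda_x$, or by the potential outside $\Lambda_y$. The first bound follows from $w\le\Re\tr(\eta+i\omega-\K)^{-1}$, and the second from $\|\K\|\le2\Theta$. The third follows from Lemma~\ref{lem:wegner} and Fubini's theorem.

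\subsection{Loss of phase information in quantum jumps}

\begin{proposition}\label{prop:phase}
There are $\theta\in(0,1)$, an event $\mathcal G$, and random sets $S_x,S_y\subset\R$ such that:
\begin{enumerate}
\item $S_x$ is determined by the potential outside $\Lambda_x$, and $S_y$ by the potential outside $\Lambda_y$;
\item $\Prob(\mathcal G^c)\lesssim m^{-\theta}$ and $|S_x|+|S_y|\lesssim m^{-\theta}$;
\item on $\mathcal G$, one has $\|X(\omega)\|_1\lesssim m^{-\theta}$ for all $\omega\in[-\omega_0,\omega_0]\setminus(S_x\cup S_y)$.
\end{enumerate}
\end{proposition}

Together with Lemma~\ref{lem:freq}, \eqref{eq:xi} and \eqref{eq:w}, this gives $\E\sup_t|c(t)|\lesssim m^{-\theta}$ and completes the proof of Theorem~\ref{thm:crit}.

\begin{proof}
We use the decomposition of the dynamics into quantum jumps \cite{DCM}. All frequencies below lie in $[-\omega_0,\omega_0]$.

Add an index $0$ with $Z_0=\{x_0,y_0\}$ and no jump operator. All the sets $Z_\alpha$ have at most $k=(2R+1)^d$ elements. Let $W_\alpha=\bigcup_{u\in Z_\alpha}B_r(u)$. Its diameter is at most $3r$, so it cannot meet both $\Lambda_x$ and $\Lambda_y$. We say that $\beta\ne0$ \emph{follows} $\alpha$ if $Z_\beta\cap W_\alpha\ne\emptyset$. Each index has $\lesssim1$ followers, and sums over $\beta$ run over these.

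Let $\mathcal S$ consist of $0$ and all $\alpha$ for which $W_\alpha$ meets $\Lambda_x\cup\Lambda_y$. Let $\mathcal T$ be the set of indices reached from $\mathcal S$ by passing to a follower at most $m+1$ times. Then $|\mathcal S|\lesssim1$ and $|\mathcal T|\lesssim m^d$. Define
\[
U_\alpha(s)=e^{s(D_{W_\alpha}-\gamma)}1_{Z_\alpha},\qquad K_{\beta\alpha}(s)=L_\beta U_\alpha(s),\qquad\Phi_{\beta\alpha}(Y)=\int_0^\infty K_{\beta\alpha}(s)^*YK_{\beta\alpha}(s)\,ds .
\]
These depend only on the potential in $W_\alpha$. Differentiating $\|e^{s(D_{W_\alpha}-\gamma)}\phi\|^2$ shows that
\begin{equation}\label{eq:substoch}
\sum_\beta\int_0^\infty\|L_\beta e^{s(D_{W_\alpha}-\gamma)}\phi\|^2ds\le\|\phi\|^2\quad\text{for }\phi\in\ell^2(W_\alpha),\qquad\text{so}\qquad\sum_\beta\Phi_{\beta\alpha}(1)\le1_{Z_\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 1: a renewal equation.}
By duality, $\|X(\omega)\|_1$ is the supremum of $|\tr(Y\rho)|$ over the operators $Y=\eta(\eta+i\omega-\Li^*)^{-1}(Y')$ with $\|Y'\|\le1$. Any such $Y$ satisfies
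\[
\|Y\|\le1,\qquad\|(i\omega-\Li^*)(Y)\|\le2\eta .
\]
Put $Y_\alpha=1_{Z_\alpha}Y1_{Z_\alpha}$ and $\sigma=\max_{\alpha\in\mathcal S}\|Y_\alpha\|$. Since $|\tr(Y\rho)|\le\|Y_0\|\le\sigma$, it suffices to bound $\sigma$. The exceptional sets below will not depend on $Y$.

Up to an error of norm $2\eta$, we have $(2\gamma+i\omega)Y-D^*Y-YD=\J(Y)+2\gamma Y$. Hence, up to an error of norm $\eta/\gamma=m^{-2}$,
\begin{equation}\label{eq:ren0}
Y=\int_0^\infty e^{-(2\gamma+i\omega)s}\,e^{sD^*}\big(\J(Y)+2\gamma Y\big)e^{sD}\,ds .
\end{equation}
We compress this to $Z_\alpha$ and replace $D$ by $D_{W_\alpha}$. The cost is at most $C\xi_\alpha$, where
\[
\xi_\alpha=\int_0^\infty e^{-2\gamma s}\|(e^{sD}-e^{sD_{W_\alpha}})1_{Z_\alpha}\|\,ds .
\]
By \eqref{eq:approx}, $\E\,\xi_\alpha\le C\eta$. So the event $\mathcal G$ that $\xi_\alpha\le m^{-2}$ for all $\alpha\in\mathcal T$ satisfies $\Prob(\mathcal G^c)\lesssim m^{-1}$.

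After the replacement, the contribution of $2\gamma Y$ in \eqref{eq:ren0} has norm at most
\[
g_\alpha(\omega)=2\gamma\sum_{u,u'\in W_\alpha}\ \sum_{v,v'\in Z_\alpha}\Big|\int_0^\infty e^{-i\omega s}\,\overline{U_\alpha(s)(u,v)}\;U_\alpha(s)(u',v')\,ds\Big| .
\]
Plancherel's theorem gives $\int g_\alpha^2\,d\omega\lesssim\gamma$. Thus $S^1_\alpha=\{g_\alpha>m^{-2}\}$ has measure $\lesssim m^{-d-1}$. From now on we work on $\mathcal G$ and exclude the sets $S_\alpha^1$, $\alpha\in\mathcal T$, whose total measure is $\lesssim m^{-1}$. Then for all $\alpha\in\mathcal T$:
\begin{equation}\label{eq:ren}
\Big\|Y_\alpha-\sum_\beta\int_0^\infty e^{-i\omega s}K_{\beta\alpha}(s)^*\,Y_\beta\,K_{\beta\alpha}(s)\,ds\Big\|\le Cm^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the loss in one jump.}
Let $T:\C^{Z_\beta\times Z_\alpha}\to L^2(\R_+)$ map the standard basis to the matrix entries of $K_{\beta\alpha}(\cdot)$. Let $\Pi_{\beta\alpha}$ be the spectral projection of $TT^*$ onto $(m^{-4},\infty)$. Its rank is at most $k^2$, which does not depend on $L$, and $\|(1-\Pi_{\beta\alpha})T\|\le m^{-2}$.

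A unit vector $f$ in the range of $\Pi_{\beta\alpha}$ has the form $Tb$ with $\|b\|\le m^2$. Applying \eqref{eq:substoch} to $\phi=(D_{W_\alpha}-\gamma)^j\delta_v$ gives $\|f^{(j)}\|_2\le C_jm^2$ for each $j$. The Landau--Kolmogorov inequality on the half-line then yields
\[
\|f\|_\infty^2\le2\|f\|_2\|f'\|_2\le C_j\|f^{(j)}\|_2^{1/j}\le C_j'm^{2/j}.
\]
Let $\kappa\in(0,1)$ be the exponent of Lemma~\ref{lem:angle} for rank $k^2$, and fix $j\ge16/\kappa^2$. Write $e^{-i\omega s}$ also for the multiplication operator, and set $q_{\beta\alpha}(\omega)=\|\Pi_{\beta\alpha}e^{-i\omega s}\Pi_{\beta\alpha}\|^2\le1$. Lemma~\ref{lem:angle} gives
\begin{equation}\label{eq:q}
\big|\{\omega:q_{\beta\alpha}(\omega)\ge1-t\}\big|\le Cm^{\kappa^2/8}\,t^\kappa\qquad(t>0).
\end{equation}

By \eqref{eq:substoch}, $\mathsf K\phi=(K_{\beta\alpha}(\cdot)\phi)_\beta$ is a contraction from $\ell^2(Z_\alpha)$ to $\bigoplus_\beta L^2(\R_+)\otimes\ell^2(Z_\beta)$. The sum in \eqref{eq:ren} equals $\mathsf K^*\big(\bigoplus_\beta e^{-i\omega s}\otimes Y_\beta\big)\mathsf K$. Up to an error $\lesssim m^{-2}$, it therefore equals
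\[
\mathsf K^*\Big(\bigoplus_\beta\Pi_{\beta\alpha}e^{-i\omega s}\Pi_{\beta\alpha}\otimes Y_\beta\Big)\mathsf K .
\]
Multiplying by the adjoint and using $\mathsf K\mathsf K^*\le1$, we obtain for all $\alpha\in\mathcal T$ the operator inequality
\begin{equation}\label{eq:sub}
Y_\alpha^*Y_\alpha\le\sum_\beta q_{\beta\alpha}(\omega)\,\Phi_{\beta\alpha}(Y_\beta^*Y_\beta)+\epsilon,\qquad\epsilon\lesssim m^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 3: long excursions.}
Let $\beta_0\notin\mathcal S$ follow an element of $\mathcal S$. We iterate \eqref{eq:sub} from $\beta_0$, and stop on entering $\mathcal S$ or after $m$ steps. The maps $\Phi_{\beta\alpha}$ are positive and satisfy \eqref{eq:substoch}. Hence the paths that enter $\mathcal S$ contribute at most $\sigma^2$, and each round adds at most $\epsilon$. This gives
\begin{equation}\label{eq:exc}
\|Y_{\beta_0}\|^2\le\sigma^2+h_{\beta_0}(\omega)+m\epsilon,
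\end{equation}
where
\[
h_{\beta_0}(\omega)=\sum_{\beta_1,\dots,\beta_m\notin\mathcal S}\ \prod_{i=1}^mq_{\beta_i\beta_{i-1}}(\omega)\ \tr\big[\Phi_{\beta_1\beta_0}\circ\dots\circ\Phi_{\beta_m\beta_{m-1}}(1)\big].
\]
The function $h_{\beta_0}$ does not depend on the potential in $\Lambda_x\cup\Lambda_y$. The traces are non-negative, do not depend on $\omega$, and sum to at most $k$.

Since $q^m>t$ implies $q>1-m^{-1}\log(1/t)$, the bound \eqref{eq:q} gives $\int q_{\beta\alpha}^m\,d\omega\le Cm^{\kappa^2/8-\kappa}$. By H\"older's inequality the same bound holds for the integral of a product of $m$ such functions, and hence for $\int h_{\beta_0}\,d\omega$. So $S^2_{\beta_0}=\{h_{\beta_0}>m^{-\kappa/2}\}$ has measure at most $Cm^{-\kappa/4}$. We exclude these sets, of which there are $\lesssim1$.

\smallskip\noindent\emph{Step 4: conclusion.}
Finally, we exclude $S^3_{\beta\alpha}=\{q_{\beta\alpha}>1-m^{-\kappa/4}\}$ for $\alpha\in\mathcal S$ and all followers $\beta$. By \eqref{eq:q} their total measure is $\lesssim m^{-\kappa^2/8}$. For the remaining frequencies, \eqref{eq:sub} and \eqref{eq:exc} give
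\[
\sigma^2\le(1-m^{-\kappa/4})\big(\sigma^2+m^{-\kappa/2}+m\epsilon\big)+\epsilon ,
\]
and so $\sigma^2\lesssim m^{-\kappa/4}$.

The sets $S^1_\alpha$ and $S^3_{\beta\alpha}$ depend only on the potential in $W_\alpha$. We put them in $S_x$ if $W_\alpha\cap\Lambda_x=\emptyset$, and in $S_y$ otherwise. The sets $S^2_{\beta_0}$ go in $S_x$. The proposition follows with $\theta=\kappa^2/8$.
\end{proof}

\section{Applications}\label{sec:appl}

It remains to derive \eqref{eq:dyn} from each of the two hypotheses of Theorem~\ref{thm:main}. Both derivations pass through the following property. Let $E_0=2\Theta+1$.

\begin{definition}
Given $r\in\mathbb N$, $b>0$ and $E\in\R$, a site $u$ is \emph{good} if for all $\psi:\Lambda\to\C$:
\begin{equation}\label{eq:good}
|\psi(u)|^2\le r^b\Big(\|1_{B_r(u)}(H-E)\psi\|^2+\sum_{\alpha:\,Z_\alpha\subset B_r(u)}\|L_\alpha\psi\|^2\Big)+e^{-\sqrt r}\,\|1_{B_{r+R}(u)}\psi\|^2 .
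\end{equation}
The system is \emph{observable} if there are $b,r_0$ such that $\Prob(u\text{ is not good})\le r^{-4d}$ for all $u\in\Lambda$, $r\ge r_0$ and $|E|\le E_0$.
\end{definition}

Whether $u$ is good depends only on the potential in $B_r(u)$.

\subsection{Observability localizes the non-hermitian evolution}

\begin{proposition}\label{prop:obs}
An observable system satisfies \eqref{eq:dyn} with $a=1/2$.
\end{proposition}

We use restrictions with an absorbing boundary, which play the role of the boundary Lindbladians of \cite{KW}. For $W\subset\Lambda$ let $\partial W=\{u\in W:d(u,\Lambda\setminus W)\le R\}$. On $\ell^2(W)$ define
\[
\widehat D_W=1_WD1_W-1_{\partial W},\qquad G_W=(z-\widehat D_W)^{-1},\qquad z=\zeta-iE,\quad0<\zeta\le1,\quad|E|\le E_0 .
\]
Note that $\widehat D_\Lambda=D$. All estimates are uniform in $z$. Let $f(L)$ be the supremum of $\E|G_W(x,y)|^{1/2}$ over all $W$ and all $x,y\in W$ with $d(x,y)\ge L$. Let $f_0(L)\le f(L)$ be the same supremum restricted to $|W|\le(3L)^d$.

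\begin{lemma}[Initial estimate]\label{lem:init}
For an observable system, $f_0(L)\le CL^{-3d}$.
\end{lemma}

\begin{proof}
Let $L$ be large, $r=\lceil(\log L)^4\rceil$, $|W|\le(3L)^d$ and $d(x,y)\ge L$.

\smallskip\noindent\emph{Step 1: surfaces of good sites.}
Call $v$ \emph{regular} if all sites of $B_R(v)$ are good. A chain is a sequence of sites of $\Lambda$ with steps of length at most $3r$. Let $\tau(v)$ be the least number of regular sites on a chain from $y$ to $v$, not counting the initial point. Then
\begin{equation}\label{eq:tau}
\tau(v)\le\tau(v')+1[v\text{ is regular}]\qquad\text{if }d(v,v')\le3r .
\end{equation}
Put $n=\lfloor L/(6r)\rfloor$. We claim that $\tau(x)\ge n/2$ with probability at least $1-e^{-n}$.

Given a chain from $y$ to $x$, let $w_0=y$, and let $w_{i+1}$ be the successor of the last point of the chain that lies in $B_{3r}(w_i)$. This defines $w_1,\dots,w_n$, with steps of length at most $6r$ and mutual distances greater than $3r\ge2(r+R)$. There are at most $(12r+1)^{dn}$ sequences with these properties. For each of them the events that $w_i$ is regular are independent, and each fails with probability at most $Cr^{-4d}$. So the probability that some such sequence has at least $n/2$ irregular points is at most
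\[
(12r+1)^{dn}\,2^n\,(Cr^{-4d})^{n/2}\le e^{-n},
\]
which proves the claim.

Let $\Omega_j=\{\tau\ge j\}$, and let $\Sigma_j$ be the set of sites within distance $R$ of both $\Omega_j$ and its complement. If $u\in\Sigma_j$, there are $v\in\Omega_j$ and $v'\notin\Omega_j$ in $B_R(u)$. By \eqref{eq:tau}, $v$ is regular. Comparing $\tau$ on $B_{r+R}(u)$ with $\tau(v)$ and $\tau(v')$, we conclude that
\begin{equation}\label{eq:surf}
\text{every }u\in\Sigma_j\text{ is good, and}\quad B_{r+R}(u)\subset\Omega_{j-1}\setminus\Omega_{j+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: decay of the dissipated energy.}
Let $\psi=G_W\delta_y$, extended by zero to $\Lambda$. Choose a point $o(\alpha)\in Z_\alpha$ for each $\alpha$, and define
\[
\mathcal E(u)=\big(\zeta+1_{\partial W}(u)\big)|\psi(u)|^2+\frac12\sum_{\alpha:\,o(\alpha)=u}\|L_\alpha\psi\|^2,\qquad F_j=\sum_{u\in\Omega_j}\mathcal E(u).
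\]
Then $F_0=\Re\langle\psi,(z-\widehat D_W)\psi\rangle\le\|G_W\|$. For $j\ge1$ we have $y\notin\Omega_j$, so $\Re\langle1_{\Omega_j}\psi,(z-\widehat D_W)\psi\rangle=0$. This real part differs from $F_j$ only through hopping terms and jump operators whose support meets both $\Omega_j$ and its complement. Therefore
\begin{equation}\label{eq:flux}
F_j\le C\|1_{\Sigma_j}\psi\|^2 .
\end{equation}
On all of $\Lambda$, the function $\psi$ satisfies
\[
i(H-E)\psi=\delta_y-\zeta\psi-P\psi-1_{\partial W}\psi-1_{\Lambda\setminus W}D\psi ,
\]
and the last term involves only the values of $\psi$ on $\partial W$. Hence $|(H-E)\psi(u)|^2\le C\sum_{v\in B_R(u)}\mathcal E(v)$ for $u\ne y$. We insert this in \eqref{eq:good}, sum over $u\in\Sigma_j$, and use \eqref{eq:surf}. For $j\ge2$ this gives
\begin{equation}\label{eq:hole}
\|1_{\Sigma_j}\psi\|^2\le Cr^{b+d}(F_{j-1}-F_{j+1})+\delta,\qquad\delta=Cr^de^{-\sqrt r}\|G_W\|^2 .
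\end{equation}
Since $F_{j+1}\le F_j$, \eqref{eq:flux} and \eqref{eq:hole} imply $(K+1)F_{j+1}\le KF_{j-1}+C\delta$ with $K=Cr^{b+d}$. By iteration,
\begin{equation}\label{eq:Fdecay}
F_j\le e^{-(j-2)/(2K+2)}\|G_W\|+C\delta .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma~\ref{lem:wegner} and Step 1, outside an event of probability $CL^{-9d}$ we have $\|G_W\|\le L^{10d}$ and $x\in\Omega_j$ for $j=\lceil n/2\rceil$. Moreover, $1_{\Omega_j}\psi=G_W[1_{\Omega_j},\widehat D_W]\psi$, so
\[
|\psi(x)|\le C\|G_W\|\,\|1_{\Sigma_j}\psi\| .
\]
By \eqref{eq:hole}, \eqref{eq:Fdecay} and the choice of $r$, this is smaller than any power of $1/L$. By H\"older's inequality and \eqref{eq:apriori} with $s=3/4$, the exceptional event contributes at most $C(L^{-9d})^{1/3}$ to $\E|\psi(x)|^{1/2}$.
\end{proof}

The next step is a standard one in the fractional moment method \cite{ASFH}. We decouple by resampling, as in \cite{AENSS}.

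\begin{lemma}[Doubling]\label{lem:double}
For $L\ge7R$ we have $f(2L+7R)\le C_1L^{2d}f_0(L)^2$ with a constant $C_1\ge1$.
\end{lemma}

\begin{proof}
Let $x,y\in W$ with $d(x,y)\ge2L+7R$. Put $W_x=W\cap B_{L+2R}(x)$ and $\Sigma_x=B_{L+3R}(x)\setminus B_L(x)$. Let $D_x'$ be $\widehat D_{W_x}$ with the potential on $\Sigma_x$ replaced by an independent copy, and let $G_x'=(z-D'_x)^{-1}$. The operator $T_x=1_{W_x}\widehat D_W-D_x'1_{W_x}$ has bounded entries, which vanish outside $\Sigma_x\times\Sigma_x$ and for pairs at distance greater than $R$. Define the same objects for $y$, with $T_y=\widehat D_W1_{W_y}-1_{W_y}D_y'$.

The balls $B_{L+3R}(x)$ and $B_{L+3R}(y)$ are disjoint. Two applications of the resolvent identity give
\[
G_W(x,y)=\sum_{u,u'\in\Sigma_x}\ \sum_{v,v'\in\Sigma_y}G'_x(x,u)\,T_x(u,u')\,G_W(u',v')\,T_y(v',v)\,G'_y(v,y),
\]
with at most $CL^{2d}$ non-zero terms. We bound the square root of the modulus term by term, and bound the entries of $T_x,T_y$ by constants. The operators $G'_x$ and $G_y'$ do not depend on $V(u')$ or $V(v')$, so averaging over these two variables removes the middle factor by \eqref{eq:apriori}. The two outer factors are independent, and each contributes at most $f_0(L)$.
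\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Let $L_{k+1}=2L_k+7R$ and $a_k=9^dC_1L_k^{2d}f_0(L_k)$. Lemma~\ref{lem:double} gives $a_{k+1}\le a_k^2$ and $f(L_{k+1})\le a_k^2$. By Lemma~\ref{lem:init} we can fix $L_0\ge7R$ with $a_0\le e^{-1}$. Then $f(L_k)\le e^{-2^k}$ for $k\ge1$, while $L_k\le2^k(L_0+7R)$. As $f$ is bounded and non-increasing, $f(L)\le Ce^{-\nu L}$ for some $\nu>0$. Taking $W=\Lambda$ and using $\|G_\Lambda\|\le1/\zeta$, we find
\[
\E|(z-D)^{-1}(u,v)|\le C\zeta^{-1/2}e^{-\nu d(u,v)} .
\]
Now write $e^{tD}=\frac1{2\pi i}\oint e^{tz}(z-D)^{-1}dz$ along the boundary of the rectangle $-E_0\le\Re z\le(1+t)^{-1}$, $|\Im z|\le E_0$. On this contour $|e^{tz}|\le e$. The last bound applies on the right edge. On the other edges $|z|>2\Theta$, and the Neumann series gives $|(z-D)^{-1}(u,v)|\le2^{-d(u,v)/R}$.
\end{proof}

\subsection{Localized Hamiltonians with arbitrary dissipation}

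\begin{proposition}\label{prop:A}
If $H$ is localized, the system is observable.
\end{proposition}

\begin{proof}
Let $G=(H-E-ie^{-r})^{-1}$ and $b'=(4d+1)/s$. By \eqref{eq:loc} and Markov's inequality, with probability at least $1-Cr^{-4d-1}$,
\[
|G(u,v)|\le r^{b'}e^{-\mu_sd(u,v)/(2s)}\qquad\text{for all }v\in\Lambda .
\]
With $\chi=1_{B_r(u)}$, every $\psi$ satisfies
\[
\psi(u)=\big\langle\delta_u,\,G\big(\chi(H-E)\psi+[H,\chi]\psi-ie^{-r}\chi\psi\big)\big\rangle .
\]
The vector $[H,\chi]\psi$ is supported at distance greater than $r-R$ from $u$, and its norm is at most $C\|1_{B_{r+R}(u)}\psi\|$. For large $r$ this gives \eqref{eq:good} with $b=2b'+1$. The jump operators are not needed here.
\end{proof}

\subsection{Accessible dissipation at arbitrary disorder}

\begin{proposition}\label{prop:B}
If the dissipation is accessible, there are $r_1,n_1\in\mathbb N$ and $C,\kappa_1\in(0,\infty)$ with the following property. For every $x\in\Lambda$ and $\delta\in(0,1)$, with probability at least $1-C\delta^{\kappa_1}$, all $\psi:\Lambda\to\C$ and all $|E|\le E_0$ satisfy
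\begin{equation}\label{eq:B}
|\psi(x)|^2\le\delta^{-2(n_1+1)}\Big(\|1_{B_{r_1}(x)}(H-E)\psi\|^2+\sum_{\alpha:\,Z_\alpha\subset B_{r_1}(x)}\|L_\alpha\psi\|^2\Big).
\end{equation}
In particular, taking $\delta=r^{-(4d+1)/\kappa_1}$, the system is observable.
\end{proposition}

\begin{proof}
Let $M'=(M+1)R$ and $k_1=(4M'+1)^d$. Choose $J\in\mathbb N$ with $(1+1/k_1)^J>(2JM'+1)^d$, and set $r_1=JM'$ and $n_1=(2r_1+1)^d$. We abbreviate $B_t=B_t(x)$ and may assume that $\delta$ is small.

\smallskip\noindent\emph{Step 1: an effective support.}
Suppose that \eqref{eq:B} fails for some $\psi$ and $E$, and normalize $\psi(x)=1$. By the pigeonhole principle there is $0\le j<n_1$ such that no value $|\psi(u)|$, $u\in B_{r_1}$, lies in $[\delta^{j+1},\delta^j)$. Let $U=\{u\in B_{r_1}:|\psi(u)|\ge\delta^j\}$ and $\varphi=\delta^{-j}1_U\psi$. Then $x\in U$, the support of $\varphi$ is $U$, and
\begin{equation}\label{eq:phi}
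|\varphi|\ge1\ \text{ on }U,\qquad|(H-E)\varphi|\le C\delta\ \text{ on }B_{r_1-R},\qquad\|L_\alpha\varphi\|\le C\delta\ \text{ if }Z_\alpha\subset B_{r_1}.
\end{equation}
There are at most $2^{n_1}$ possible sets $U$. It therefore suffices to fix a non-random $U\ni x$, and to bound the probability that \eqref{eq:phi} has a solution $(\varphi,E)$ with $\varphi\in\ell^2(U)$ and $|E|\le E_0$.

\smallskip\noindent\emph{Step 2: constraints that do not involve the potential.}
Let $q_t=|U\cap B_t|$. Since $q_0=1$ and $q_{r_1}\le n_1$, the choice of $J$ provides $t\in\{0,M',\dots,r_1-M'\}$ with
\[
q_{t+M'}<(1+1/k_1)\,q_t .
\]
Put $q=q_t$ and $U'=U\cap B_{t+M'}$.

For each $u\in U\cap B_t$ there is a non-random linear functional $\phi_u$ on $\ell^2(U)$, supported in $U\cap B_{M'}(u)\subset U'$, such that $\|\phi_u\|\ge c_0$ and \eqref{eq:phi} implies $|\phi_u(\varphi)|\le C\delta$. To find it, follow the path $u_0,\dots,u_j$ from the definition of accessibility.
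\begin{itemize}
\item If the path stays in $U$, let $\phi_u=\langle e,L_\alpha\,\cdot\,\rangle$, where $e$ is the unit vector along $L_\alpha\delta_{u_j}$. Then $|\phi_u(\delta_{u_j})|\ge c_0$.
\item Otherwise let $u_i$ be its first point outside $U$, and let $\phi_u=\langle\delta_{u_i},H_0\,\cdot\,\rangle$. Then $|\phi_u(\delta_{u_{i-1}})|\ge c_0$. Since $\varphi(u_i)=0$, we have $\phi_u(\varphi)=(H-E)\varphi(u_i)$.
\end{itemize}
Choose a maximal subset of $U\cap B_t$ with mutual distances greater than $2M'$. It has at least $q/k_1$ elements, and their functionals have disjoint supports. The common kernel $\mathcal N\subset\ell^2(U')$ of these functionals is non-random and satisfies
\[
\dim\mathcal N\le q_{t+M'}-q/k_1<q .
\]
Let $\varphi'$ be the orthogonal projection of $1_{U'}\varphi$ onto $\mathcal N$. By disjointness of the supports, $\|\varphi'-1_{U'}\varphi\|\le C\delta$. On $U\cap B_t$ we thus have $|\varphi'|\ge1/2$ and $|(H-E)\varphi'|\le C\delta$. This means that
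\begin{equation}\label{eq:Psi}
|\lambda V(u)-\Psi_u(E,\varphi')|\le C\delta\quad(u\in U\cap B_t),\qquad\text{where }\ \Psi_u(E,\varphi')=E-\frac{(H_0\varphi')(u)}{\varphi'(u)} .
\end{equation}

\smallskip\noindent\emph{Step 3: a polynomial relation.}
The $q$ functions $\Psi_u$ do not change when $\varphi'$ is rescaled, so we may restrict them to the affine space $\{\varphi'\in\mathcal N:\varphi'(x)=1\}$. If this space is empty, \eqref{eq:phi} has no solution. Otherwise the pair $(E,\varphi')$ is described by at most $q-1$ complex affine parameters.

For $A\in\mathbb N$ consider the $A^q$ expressions
\[
\prod_{u\in U\cap B_t}\Psi_u^{a_u}\,\varphi'(u)^{A},\qquad0\le a_u<A .
\]
They are polynomials of degree at most $2qA$ in these parameters, so they lie in a space of dimension at most $(2qA+1)^{q-1}$. For $A$ large, depending only on $n_1$, they are linearly dependent. Hence there is a non-random polynomial $\mathcal P$ in $q$ variables, of degree at most $n_1A$ and with largest coefficient of modulus one, such that $\mathcal P((\Psi_u)_u)=0$ wherever the $\Psi_u$ are defined. By \eqref{eq:Psi} and the boundedness of $V$,
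\begin{equation}\label{eq:Psmall}
\big|\mathcal P\big((\lambda V(u))_{u\in U\cap B_t}\big)\big|\le C\delta .
\end{equation}

We now use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: a real polynomial $Q$ of degree at most $k$ satisfies $\sup_{\mathcal C}|Q|\le(4q|\mathcal C|/|S|)^k\sup_S|Q|$ for every convex body $\mathcal C\subset\R^q$ and measurable $S\subset\mathcal C$. On $\mathcal C=[-1,1]^q$, the supremum of the real or the imaginary part of $\mathcal P(\lambda\,\cdot)$ is bounded below in terms of $n_1,A$ and $\lambda$. So \eqref{eq:Psmall} defines a subset of $\mathcal C$ of measure at most $C\delta^{1/(n_1A)}$. The joint density of the $V(u)$ is at most $p^q$, and the claim follows with $\kappa_1=1/(n_1A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:A} or~\ref{prop:B}, the system is observable. Proposition~\ref{prop:obs} gives \eqref{eq:dyn}, and Theorem~\ref{thm:crit} applies.
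\end{proof}

\section{Concluding remarks}

The two hypotheses of Theorem~\ref{thm:main} act through the same mechanism. Each forces a wave that propagates over a long distance to be seen by the jump operators, and hence to be absorbed in the non-hermitian evolution. In particular, Propositions~\ref{prop:obs} and~\ref{prop:A} show that no finite-range absorption can destroy the exponential decay of the Green function of a localized Hamiltonian. The particle may still spread through its jumps, but it does so incoherently.

Our method gives no useful bound on the rate $\mu$, since the exponents $\kappa$ and $\kappa_1$ deteriorate quickly with $R$ and $M$. The dependence of the coherence length on $\lambda$ in Example~\ref{ex:coh} is therefore not determined here. We also do not treat interacting particles. For these, the state after a local jump no longer lies in a space of bounded dimension, a fact on which Proposition~\ref{prop:phase} relies.

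\appendix

\section{Spectral averaging for dissipative matrices}

The following is a version of the bounds of Wegner \cite{Weg} and of Aizenman and Molchanov \cite{AM}.

\begin{lemma}\label{lem:wegner}
Let $Q_1,\dots,Q_k$ be mutually orthogonal projections on an $n$-dimensional Hilbert space which sum to the identity. Let $\Gamma$ be non-random with $\Re\Gamma\ge0$, and let $v_1,\dots,v_k$ be independent real random variables with densities bounded by $p$. Then $T=\Gamma+i\lambda\sum_jv_jQ_j$ satisfies, for all $\eta,t>0$,
\[
\eta\|(\eta+T)^{-1}\|^2\le\Re\tr(\eta+T)^{-1},\qquad\E\,\Re\tr(\eta+T)^{-1}\le\frac{\pi np}{|\lambda|},\qquad\Prob\big(\|T^{-1}\|>t\big)\le\frac{4\pi np}{|\lambda|\,t}.
\]
\end{lemma}

\begin{proof}
The operator $G=(\eta+T)^{-1}$ satisfies $\Re G=G^*(\eta+\Re T)G\ge\eta G^*G$, which gives the first bound.

By the Schur complement formula, $Q_jGQ_j=(\Gamma_j+i\lambda v_j)^{-1}$ on the range of $Q_j$, where $\Gamma_j$ does not depend on $v_j$ and $\Re\Gamma_j\ge\eta$. Each eigenvalue $\zeta$ of $\Gamma_j$ contributes $\int\Re(\zeta+i\lambda v)^{-1}dv=\pi/|\lambda|$. Summing over the eigenvalues and over $j$ gives the second bound.

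If $\|T^{-1}\|>t$, then $\|(t^{-1}+T)^{-1}\|>t/2$. The third bound therefore follows from the first two, with $\eta=1/t$, and Markov's inequality.
\end{proof}

The compression of $G_W$ to $\ell^2(\{u,v\})$ has the form $(\Gamma+i\lambda V)^{-1}$, where $\Gamma$ is a Schur complement with $\Re\Gamma\ge0$ that does not depend on $V(u)$ or $V(v)$. The last bound of the lemma, with $n\le2$, thus gives for every $s\in(0,1)$:
\begin{equation}\label{eq:apriori}
\E_{u,v}\big[|G_W(u,v)|^s\big]\le C(s),
\end{equation}
where $\E_{u,v}$ averages only over $V(u)$ and $V(v)$.

\section{Modulations of finite-dimensional function spaces}

We use the Tur\'an--Nazarov inequality \cite{Naz}; see also \cite[Thm.~1.1]{FY}. It states that there is an absolute constant $c\ge1$ such that every sum $\Delta(\omega)=\sum_{j=0}^kc_je^{it_j\omega}$ with $c_j\in\C$ and $t_j\in\R$ satisfies
\begin{equation}\label{eq:naz}
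\sup_J|\Delta|\le\big(c\,|J|/|S|\big)^k\sup_S|\Delta|
\end{equation}
for every interval $J$ and every measurable $S\subset J$. The constant does not depend on the $t_j$.

\begin{lemma}\label{lem:angle}
For each $n\in\mathbb N$ there are $\kappa\in(0,1)$ and $C<\infty$ with the following property. Let $\Pi$ be an orthogonal projection of rank at most $n$ on $L^2(\R_+,ds)$, and suppose that $\|f\|_\infty^2\le\Gamma\|f\|_2^2$ for all $f$ in its range. Then for all $\omega_0,t>0$:
\[
\big|\{\omega\in[-\omega_0,\omega_0]:\|\Pi e^{-i\omega s}\Pi\|^2\ge1-t\}\big|\le C(\omega_0+\Gamma)\,t^\kappa .
\]
\end{lemma}

\begin{proof}
We may assume that $t<1$, that the rank is $n$, and that the set $S$ in question has positive measure. Let $f_1,\dots,f_n$ be an orthonormal basis of the range, and let $M(\omega)$ be the matrix with entries $\langle f_j,e^{-i\omega s}f_k\rangle$. Put
\[
g(\omega)=\det\big(1-M(\omega)^*M(\omega)\big).
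\]
The eigenvalues of $1-M^*M$ lie in $[0,1]$, so $g\le t$ on $S$.

By Plancherel's theorem, $\int\|M(\omega)\|^2d\omega\le2\pi\sum_{j,k}\|f_jf_k\|_2^2\le2\pi n^2\Gamma$. Hence the interval $J=\{|\omega|\le\omega_0+2\pi n^2\Gamma\}$ contains a point $\omega_*$ with $\|M(\omega_*)\|^2\le1/2$. At this point $g(\omega_*)\ge2^{-n}$.

The function $g(\omega)$ is the Gram determinant of $f_1,\dots,f_n,e^{-i\omega s}f_1,\dots,e^{-i\omega s}f_n$. By Andr\'eief's identity,
\[
g(\omega)=\frac1{(2n)!}\int_{\R_+^{2n}}|\Delta_{\mathbf s}(\omega)|^2\,d\mathbf s ,
\]
where $\Delta_{\mathbf s}(\omega)$ is the determinant of the values of these $2n$ functions at the points $s_1,\dots,s_{2n}$. By Laplace expansion, $\Delta_{\mathbf s}$ is a sum of at most $4^n$ exponentials in $\omega$ with real frequencies.

On at least half of $S$, the function $|\Delta_{\mathbf s}|^2$ is at most twice its mean over $S$. Applying \eqref{eq:naz} to that half gives
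\[
|\Delta_{\mathbf s}(\omega_*)|^2\le\Big(\frac{2c|J|}{|S|}\Big)^{2\cdot4^n}\frac2{|S|}\int_S|\Delta_{\mathbf s}(\omega)|^2\,d\omega .
\]
Integrating over $\mathbf s$ yields $2^{-n}\le2t\,(2c|J|/|S|)^{2\cdot4^n}$. This is the claim with $\kappa=1/(2\cdot4^n)$.
\end{proof}

\end{document}
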